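\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\OO{{\mathcal O}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\II{\mathcal{I}}
\def\Ad{\widehat{A}}
\def\ul{{\underline{l}}}
\def\eps{{\epsilon}}
\def\NS{\mathrm{NS}}
\def\Pic{\mathrm{Pic}}
\def\Sym{\mathrm{Sym}}
\def\Tor{\mathrm{Tor}}
\def\Hom{\mathrm{Hom}}
\def\ev{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Lagrange interpolation and syzygies of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

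\begin{abstract}
We give an elementary proof of Caucci's theorem that a polarized abelian variety with basepoint-freeness threshold less than $\frac{1}{p+2}$ has the property $(N_p)$. The proof works in every characteristic. It uses Lagrange interpolation at torsion points and Serre vanishing in place of the Fourier-Mukai transform and generic vanishing theory.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let $A$ be an abelian variety of positive dimension over an algebraically closed field $\K$ of any characteristic, and let $\ul \in \NS(A)$ be the class of an ample line bundle $L$. Write $\mu_b$ for multiplication by $b$, and $\II_0$ for the ideal sheaf of the origin. The \emph{basepoint-freeness threshold} $\eps_1(\ul)$ of Jiang and Pareschi (\cite{jipa}) is the infimum of the fractions $\frac{a}{b}$, with $b>0$, such that
\begin{equation}\label{def}
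H^1(A, \mu_b^*\II_0 \otimes L^{ab} \otimes P_\alpha) = 0 \quad \textrm{for general } P_\alpha \in \Pic^0 A.
\end{equation}
This condition fails for $a<0$. It holds for $a=b=1$, since the origin is not a base point of a general translate of $L$. So $0 \leq \eps_1(\ul) \leq 1$.\footnote{In the notation of \cite{jipa} and \cite{ca}, condition (\ref{def}) reads $h^1_{\II_0,\ul}(\frac ab)=0$. By translation, any other point may replace the origin. The condition depends only on the ratio $\frac ab$, but we shall not use this fact.}

The threshold controls the syzygies of $A$. Consider $R_L = \bigoplus_{h\geq 0} H^0(A,L^h)$ as a module over $S_L = \Sym\, H^0(A,L)$. The \emph{property} $(N_p)$ of Green and Lazarsfeld is the condition
\begin{equation}\label{np}
\Tor_i^{S_L}(R_L,\K)_j = 0 \quad \textrm{for all } 0 \leq i \leq p \textrm{ and } j \geq i+2.
\end{equation}
For $p=0$ it is projective normality, and for $p=1$ it asks in addition that quadrics generate the ideal of $A$. Lazarsfeld conjectured that $L^n$ has the property $(N_p)$ for $n \geq p+3$, and Pareschi (\cite{pa}) proved this in characteristic zero. Over $\C$, Lazarsfeld, Pareschi and Popa (\cite{lpp}) derived $(N_p)$ from a lower bound on the Seshadri constant. Both results follow from a theorem of Caucci, which is the subject of this note.

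\begin{theorem}[\cite{ca}, Theorem 1.1]\label{main}
Let $p \geq 0$ be an integer, and suppose that
\[
\eps_1(\ul) < \frac{1}{p+2}.
\]
Then every line bundle of class $\ul$ has the property $(N_p)$.
\end{theorem}

\begin{corollary}[\cite{pa}, \cite{ca}]\label{laz}
In every characteristic, $L^n$ has the property $(N_p)$ for all $n \geq p+3$.
\end{corollary}

The proof in \cite{ca} has four ingredients:
\begin{itemize}
\item[(a)] the formula of \cite[Theorem D]{jipa}, obtained by the Fourier-Mukai transform, which relates $\eps_1(\ul)$ to a threshold for the kernel bundle of $L$;
\item[(b)] generic vanishing for $\Q$-twisted sheaves, including Hacon's criterion (\cite[\S5]{jipa});
\item[(c)] the theorem of Pareschi and Popa on tensor products of $GV$ and $IT(0)$ sheaves (\cite[Proposition 3.1]{pp});
\item[(d)] for positive characteristic, Kempf's bound on $\Tor$ in terms of a sequence of auxiliary graded modules (\cite{ke}, \cite[\S4]{ca}).
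\end{itemize}
The later developments known to us, such as \cite{ito} and \cite{ap}, stay within this framework.

Our proof uses none of (a)--(d). Condition (\ref{def}) says that one can interpolate at torsion points. The Lagrange basis of this interpolation problem gives a short exact sequence (Lemma \ref{lagrange}) which reduces vanishing for the ideal of \emph{all} the $m$-torsion points to vanishing for the ideal of \emph{one} point. For large $m$ the latter is Serre vanishing. This replaces (a)--(c), and the Leibniz rule for the Koszul differential replaces (d).

The closest earlier work is \cite{lpp}, and we borrow its geometry. The use of diagonals in $A^{p+2}$ goes back to Green (\cite[\S3]{gr}, see also \cite{in}), while the difference maps and the identity (\ref{identity}) are taken from \cite{lpp}. There the decisive step is Nadel's theorem, which needs characteristic zero and a divisor with multiplier ideal $\II_0$. Our contribution is a direct proof of the required vanishing from (\ref{def}) alone (Proposition \ref{vanishing}). Some other ideas we use are also known. Restriction to torsion subschemes is used to study $\eps_1(\ul)$ in \cite[\S3]{ito}. Reducing to Serre vanishing through a split pullback is familiar from Frobenius splitting (\cite{mr}). The argument of \S4 is a sheaf version of the fact that linear forms annihilate $\Tor(-,\K)$, on which Kempf's bound also rests.

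Interpolation is treated in \S2 and the vanishing theorem in \S3. In \S4 we pass from tensor powers of the kernel bundle to syzygies, and \S5 concludes the proof.

\vskip0.3truecm\noindent\textbf{Notation and standard facts.}
A sheaf is \emph{acyclic} if its cohomology vanishes in all positive degrees. We write $[E]$ for the N\'eron-Severi class of a line bundle $E$, and $\Ad = \Pic^0A$. The scheme-theoretic kernel of $\mu_m$ is $A[m]$; since $\mu_m$ is flat, its ideal is $\mu_m^*\II_0$. We use the following textbook facts, valid for every abelian variety. For the first three see \cite[\S\S6--8, 15, 16]{mu}.
\begin{itemize}
\item[(F1)] An ample line bundle is acyclic and has a nonzero section.
\item[(F2)] For an abelian variety $X$, the map $\Hom(X,A) \to \NS(X)$, $f \mapsto f^*\ul$, is a quadratic form. The map $\mu_m^*$ is multiplication by $m^2$ on $\NS(A)$, and is surjective on $\Pic^0A$ for $m \geq 1$. Translations act trivially on $\NS(A)$.
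\item[(F3)] If $m$ is invertible in $\K$, then $A[m]$ is reduced and $\mu_{m*}\OO_A \cong \bigoplus_{\gamma \in \Ad[m]} P_\gamma$. Hence $H^i(\mu_m^*\FF) \cong \bigoplus_{\gamma} H^i(\FF \otimes P_\gamma)$ for every coherent sheaf $\FF$.
\item[(F4)] For every $b \geq 1$, the sheaf $\OO_A$ is a quotient of $\mu_{b*}\OO_A$.
\end{itemize}
To see (F4), recall that $\mu_{b*}\omega_A \cong \mathcal{H}om(\mu_{b*}\OO_A,\omega_A)$ by duality for a finite morphism (\cite[Exercises III.6.10 and III.7.2]{ha}). As $\omega_A$ is trivial, the vector bundle $\mu_{b*}\OO_A$ is self-dual. Now dualize its nowhere vanishing section $1$.

\section{Interpolation at torsion points of abelian varieties}

\begin{definition}
A coherent sheaf $\FF$ on $A$ \emph{separates} a finite subscheme $Z$ if the restriction map $H^0(\FF) \to H^0(\FF \otimes \OO_Z)$ is surjective.
\end{definition}

Since $Z$ is affine, this property passes to quotients of $\FF$. The first lemma lets us choose the order of the torsion points in (\ref{def}).

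\begin{lemma}\label{torsion}
Let $m \geq 1$ be invertible in $\K$, and let $c$ be an integer with $\frac{c}{m^2} > \eps_1(\ul)$. Then some line bundle $N$ of class $c\,\ul$ separates $A[m]$.
\end{lemma}

\begin{proof}
Choose $a,b$ satisfying (\ref{def}) with $\frac ab < \frac{c}{m^2}$. For general $\alpha$, the vanishing (\ref{def}) holds at all the points $\alpha+\gamma$ with $\gamma \in \Ad[m]$. Put $N_1 = \mu_m^*(L^{ab} \otimes P_\alpha)$. By (F3) we have $H^1(\mu_{bm}^*\II_0 \otimes N_1)=0$, so $N_1$ separates $A[bm]$.

The class $(cb^2-abm^2)\ul$ is ample, so it contains an effective divisor $C$. After a translation, $C$ misses $A[bm]$, and then $N_1(C)$ also separates $A[bm]$. Its class is $cb^2\ul$, so by (F2) it is isomorphic to $\mu_b^*N$ for some $N$ of class $c\,\ul$. Since $A[bm] = \mu_b^{-1}(A[m])$, the projection formula shows that $N \otimes \mu_{b*}\OO_A$ separates $A[m]$. By (F4), $N$ is a quotient of this sheaf.
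\end{proof}

\begin{lemma}\label{lagrange}
If a line bundle $N$ separates a reduced finite subscheme $Z \subset A$, there is an exact sequence
\begin{equation}\label{seq}
0 \longrightarrow \bigoplus_{z \in Z} \II_z \longrightarrow (\II_Z \otimes N) \oplus \bigoplus_{z \in Z}\OO_A \longrightarrow N \longrightarrow 0.
\end{equation}
\end{lemma}

\begin{proof}
For each $z \in Z$ choose $s_z \in H^0(N)$ which is nonzero at $z$ and vanishes at the other points of $Z$. Define the map to $N$ by $(u,(f_z)) \mapsto u + \sum_z f_zs_z$. It is surjective, because the first summand generates $N$ away from $Z$, and $s_z$ generates $N$ at $z$. Its kernel is isomorphic to the sheaf of tuples $(f_z)$ such that $\sum_z f_zs_z$ vanishes on $Z$. This condition means that $f_z \in \II_z$ for every $z$.
\end{proof}

\section{Vanishing on products of abelian varieties}

We need a uniform version of Serre vanishing. It is a special case of Fujita's theorem (\cite{fu}), but on an abelian variety it has an immediate proof.

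\begin{lemma}\label{serre}
Let $\FF$ be a coherent sheaf on an abelian variety $X$, and let $\eta \in \NS(X)_{\Q}$ be ample. There is an integer $n_0$ such that $t^*\FF \otimes D$ is acyclic for every translation $t$ and every line bundle $D$ with $[D]-n_0\eta$ nef.
\end{lemma}

\begin{proof}
Let $d = \dim X$, and take an exact sequence $0 \to \mathcal K \to F_{d-1} \to \cdots \to F_0 \to \FF \to 0$ in which each $F_j$ is a finite direct sum of line bundles. Choose $n_0$ so that $[H]+n_0\eta$ is ample for each of these line bundles $H$. Then every $t^*F_j \otimes D$ is acyclic by (F1). Hence $H^i(t^*\FF \otimes D) \cong H^{i+d}(t^*\mathcal K \otimes D) = 0$ for $i>0$.
\end{proof}

Let $B$ be an abelian variety, possibly a point. Let $X = B \times A^k$, with projections $q_1,\dots,q_k : X \to A$. For coherent sheaves $\GG_1,\dots,\GG_k$ on $A$, put
\[
T(\GG_1,\dots,\GG_k) = q_1^*\GG_1 \otimes \cdots \otimes q_k^*\GG_k.
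\]
On a product of affine open sets, this is a tensor product over the field $\K$. Therefore $T$ is exact in each variable, and $T(\II_0,\dots,\II_0)$ is the intersection of the ideals $q_i^*\II_0$. In other words, it is the ideal $\II_\Sigma$ of the reduced subscheme
\[
\Sigma = q_1^{-1}(0) \cup \dots \cup q_k^{-1}(0).
\]

\begin{proposition}\label{vanishing}
Let $E$ be a line bundle on $X$. Suppose that, for some rational number $x > \eps_1(\ul)$, the class
\[
\eta = [E] - x\sum_{i=1}^k q_i^*\ul
\]
is ample. Then $E \otimes \II_\Sigma$ is acyclic.
\end{proposition}

\begin{proof}
Decreasing $x$ slightly adds a nef class to $\eta$, so we may assume that the denominator of $x$ is invertible in $\K$. Choose $n_0$ as in Lemma \ref{serre}, valid for $\eta$ and for all the $2^k$ sheaves
\begin{equation}\label{list}
T(\GG_1,\dots,\GG_k), \qquad \GG_i \in \{\OO_A, \II_0\}.
\end{equation}
Then choose $m \geq 1$ invertible in $\K$, such that $m^2 \geq n_0$ and $xm^2$ is an integer. By Lemma \ref{torsion}, some line bundle $N$ of class $xm^2\ul$ separates $Z = A[m]$. Note that $N$ is ample, since $x>0$. The line bundle
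\[
D = \mu_m^*E \otimes T(N^{-1},\dots,N^{-1})
\]
has class $m^2\eta$.

\emph{Claim.} The sheaf $D \otimes T(\GG_1,\dots,\GG_k)$ is acyclic whenever each $\GG_i$ is $N$, or $\II_z$ for some $z \in Z$, or $\II_Z \otimes N$.

We use induction on the number of indices $i$ with $\GG_i = \II_Z \otimes N$. If there are none, the sheaf is a translate of one in (\ref{list}), tensored by $D$ and by some of the nef line bundles $q_i^*N$. It is acyclic by the choice of $n_0$. Otherwise, fix such an index $i$, insert the sequence (\ref{seq}) in the $i$-th variable of $T$, and tensor by $D$. The outer terms of the resulting short exact sequence are acyclic by induction. So the middle term is acyclic, and our sheaf is a direct summand of it. This proves the Claim.

Now take $\GG_i = \II_Z \otimes N = \mu_m^*\II_0 \otimes N$ for all $i$. Since $q_i \circ \mu_m = \mu_m \circ q_i$, the Claim says that $\mu_m^*(E \otimes \II_\Sigma)$ is acyclic. By (F3) on $X$, so is $E \otimes \II_\Sigma$.
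\end{proof}

\section{Kernel bundles and the property $(N_p)$}

In this section $L$ is assumed to be basepoint-free. Put $V = H^0(A,L)$, and let $M$ be the kernel of the evaluation map $\ev : V \otimes \OO_A \to L$. The Koszul differential $\partial$, which is contraction with $\ev$, gives in every characteristic the exact sequences
\begin{equation}\label{wedge}
0 \longrightarrow \Lambda^{i+1}M \longrightarrow \Lambda^{i+1}V \otimes \OO_A \stackrel{\partial}{\longrightarrow} L \otimes \Lambda^iM \longrightarrow 0.
\end{equation}

\begin{proposition}\label{criterion}
Suppose that $H^1(M^{\otimes k} \otimes L^h) = 0$ for all $0 \leq k \leq p+1$ and $h \geq 1$. Then $L$ has the property $(N_p)$.
\end{proposition}

\begin{proof}
Fix $h \geq 1$. By the Koszul resolution of $\K$, the group $\Tor_i^{S_L}(R_L,\K)_{i+h+1}$ is the homology of
\[
\Lambda^{i+1}V \otimes H^0(L^h) \longrightarrow \Lambda^iV \otimes H^0(L^{h+1}) \longrightarrow \Lambda^{i-1}V \otimes H^0(L^{h+2}).
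\]
By (\ref{wedge}), the kernel of the second map is $H^0(\Lambda^iM \otimes L^{h+1})$, and the homology embeds in $H^1(\Lambda^{i+1}M \otimes L^h)$. So it is enough to prove that
\[
H^1(\Lambda^iM \otimes M^{\otimes j} \otimes L^h) = 0 \quad \textrm{for all } i,j \geq 0 \textrm{ with } i+j \leq p+1.
\]
For $i=0$ this is the hypothesis. To pass from $i$ to $i+1$, let $F = M^{\otimes j} \otimes L^h$ with $i+1+j \leq p+1$. By induction $H^1(M \otimes \Lambda^iM \otimes F)=0$, so the map
\[
\ev \otimes 1 : V \otimes \Lambda^iM \otimes F \longrightarrow L \otimes \Lambda^iM \otimes F
\]
is surjective on global sections. For $v \in V$ and a local section $w$ of $\Lambda^iM$ we have $\partial w = 0$, hence $\partial(v \wedge w) = \ev(v) \otimes w$. Thus $\ev \otimes 1$ factors through
\[
\partial \otimes 1 : \Lambda^{i+1}V \otimes F \longrightarrow L \otimes \Lambda^iM \otimes F,
\]
which is therefore surjective on global sections too. By (\ref{wedge}), $H^1(\Lambda^{i+1}M \otimes F)$ then embeds in $\Lambda^{i+1}V \otimes H^1(F)$, which is zero by hypothesis.
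\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{laz}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be any line bundle of class $\ul$, and fix $x \in \Q$ with $\eps_1(\ul) < x < \frac{1}{p+2}$. Since $(1-x)\ul$ is ample, Proposition \ref{vanishing} with $B$ a point and $k=1$ gives $H^1(t^*L \otimes \II_0)=0$ for every translation $t$. So $L$ is basepoint-free, and it remains to check the hypothesis of Proposition \ref{criterion}. For $k=0$ it is (F1).

Let $1 \leq k \leq p+1$ and $h \geq 1$. On $X = A^{k+1}$, with projections $\pi_0,\dots,\pi_k$, put
\[
E = \pi_0^*L^h \otimes \pi_1^*L \otimes \dots \otimes \pi_k^*L, \qquad q_i = \pi_i-\pi_0 \quad (1 \leq i \leq k).
\]
The isomorphism $(\pi_0,q_1,\dots,q_k) : X \to A \times A^k$ puts us in the setting of \S3, and $\Sigma$ is the union of the diagonals $\Delta_i = \{\pi_i = \pi_0\}$. By (F2), we have the usual identity for quadratic forms
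\begin{equation}\label{identity}
(k+1)\sum_{i=0}^k \pi_i^*\ul \;=\; (\pi_0+\dots+\pi_k)^*\ul + \sum_{0 \leq i<j \leq k}(\pi_j-\pi_i)^*\ul .
\end{equation}
Every term on the right is nef, so the class $\nu = (k+1)\sum_{i=0}^k \pi_i^*\ul - \sum_{i=1}^k q_i^*\ul$ is nef. Since $0<(k+1)x<1$, the class
\[
[E] - x\sum_{i=1}^k q_i^*\ul \;=\; \bigl(1-(k+1)x\bigr)\sum_{i=0}^k \pi_i^*\ul + x\nu + (h-1)\pi_0^*\ul
\]
is ample. By Proposition \ref{vanishing}, $H^1(X, E \otimes \II_\Sigma)=0$.

The sheaf $\pi_{0*}(E \otimes \II_\Sigma)$ is the intersection of the kernels of the restriction maps $\pi_{0*}E \to \pi_{0*}(E|_{\Delta_i})$. By the K\"unneth formula, the $i$-th of these is the map
\[
V^{\otimes k} \otimes L^h \longrightarrow V^{\otimes (i-1)} \otimes L \otimes V^{\otimes (k-i)} \otimes L^h
\]
which applies $\ev$ to the $i$-th factor. As $M$ is locally a direct summand of $V \otimes \OO_A$, the intersection of these kernels is $M^{\otimes k} \otimes L^h$. The Leray spectral sequence now gives
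\[
H^1(A, M^{\otimes k} \otimes L^h) \hookrightarrow H^1(X, E \otimes \II_\Sigma) = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{laz}]
Let $\frac am > \frac 1n$, with $m \geq 1$ invertible in $\K$. Since $\eps_1(\ul) \leq 1$, Lemma \ref{torsion} with $c = amn$ gives a line bundle $N$ of class $am(n\ul)$ which separates $A[m]$. By (F1), $H^1(\mu_m^*\II_0 \otimes N)=0$, and by semicontinuity $\eps_1(n\ul) \leq \frac am$. Such fractions come arbitrarily close to $\frac 1n$. Hence $\eps_1(n\ul) \leq \frac 1n < \frac{1}{p+2}$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
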